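# A short proof of the Chen–Deng–Ghosh theorem on matching markets with budgets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Deng and Ghosh studied unit-demand markets with budgets and consistent utilities. They proved that such a market has a minimum competitive equilibrium whenever it has an equilibrium, and that one can decide existence and find the minimum in strongly polynomial time. We give a short, self-contained proof. We treat "just above $a$" as a price in its own right and run the Hungarian method on the resulting ordered set. The analysis needs two counting lemmas and one lemma on raising prices along a tree. The algorithm takes $O(nm^4)$ steps for $n$ buyers and $m$ items, and the existence statement does not need consistency.

## 1. The theorem

There are $n$ buyers and $m$ indivisible items. Buyer $i$ has a budget $b_{ij}\in[0,\infty]$ for item $j$, and utility $u_{ij}(a)$ for buying it at price $a\ge0$. The function $u_{ij}$ is continuous and strictly decreasing for $a\le b_{ij}$, and equals $-1$ for $a>b_{ij}$.

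An *option* is an item or the *null option* of buying nothing, which always has price $0$ and utility $0$. At a price vector $p$, buyer $i$ *demands* the options that attain
$$U_i(p)=\max_k u_{ik}(p_k)\ge 0 .$$
An *allocation* $x$ gives each buyer one option and gives no item to two buyers. The pair $(x,p)$ is *envy-free* if every buyer demands the option she gets. It is a (competitive) *equilibrium* if, in addition, every unsold item has price $0$.

Equilibria need not exist, and their prices need not attain their infimum. For example, let two buyers have utility $10-a$ for a single item. If both budgets are $1$, there is no equilibrium. If the budgets are $1$ and $3$, the equilibrium prices form the interval $(1,3]$.

The next two definitions are from [1].

**Minimum equilibrium.** Let $\pi_j$ be the infimum of the equilibrium prices of item $j$. Write $p_j=\pi_j$ if the infimum is attained, and $p_j=\pi_j^+$ otherwise. Then $(x,p)$ is a *minimum equilibrium* if for every $\varepsilon>0$ there is an equilibrium $(x,q)$ with $q_j\le\pi_j+\varepsilon$ for all $j$, and $q_j=\pi_j$ whenever $\pi_j$ is attained.

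**Consistency.** A path $(j_1,i_1,j_2,\dots,i_{\ell-1},j_\ell)$ of items and buyers is *transitive* at $p$ if each buyer on it gets the same nonnegative utility from her two neighbours. The utilities are *consistent* if, whenever a path is transitive both at $p$ and at some $q>p$, every buyer $i$ with $u_{ij_1}(q_{j_1})\ge0$ satisfies
$$u_{ij_1}(p_{j_1})\ge u_{ij_\ell}(p_{j_\ell})\quad\Longrightarrow\quad u_{ij_1}(q_{j_1})\ge u_{ij_\ell}(q_{j_\ell}).$$
(In [1] the side conditions say that the prices are within the buyers' values and budgets. Nonnegative utility implies this.)

As in [1], the algorithm can evaluate $u_{ij}$ and its inverse, and the inverse reports when a value is not attained. Each evaluation, comparison or arithmetic operation counts as one step.

> **Theorem.**
> 1. If an equilibrium exists, then a minimum equilibrium exists.
> 2. For consistent utilities, one can decide whether an equilibrium exists, and if so compute a minimum one, in $O(nm^4)$ steps.

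This contains the main theorem of [1] (Theorem 4.1 there), which assumes consistency in both parts and asserts a strongly polynomial bound.

## 2. Previous work and what is new

Without budgets, the structure of equilibria is due to Shapley and Shubik [2] and Demange and Gale [3]. Demange, Gale and Sotomayor [4] reach the minimum prices by raising overdemanded items, as in Kuhn's Hungarian method [5]. For nonlinear utilities, Alaei, Jain and Malekian [6] give a recursive description of these prices, and Aziz [7] computes them with polynomially many queries.

With budgets, the simplest related analysis I know is that of Dütting, Henzinger and Weber [8]. Their Hungarian method finds a buyer-optimal envy-free outcome for quasi-linear utilities in $O(nm^3)$ steps. They also prove existence for general utilities [9] and give a polynomial algorithm for piecewise linear ones [10]. However, in [8] a buyer must pay strictly less than her budget, which makes the infimum attained, and unsold items may have positive prices.

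I know of no proof of the full theorem other than the original one [1, Section 4 and Appendices B–D]. It works with critical sets in bipartite graphs and five versions of the demand graph, and it bounds the number of stages by $m^2n^2$.

The contribution here is a simpler proof. It rests on four changes.

- **Prices $a^+$ and utilities $w^-$ are ordinary members of an ordered set.** There is then one demand graph and one kind of price update. The marking and unmarking rules of [1], its second loop, and its auxiliary graphs disappear.
- **Prices rise along a tree.** A tree imposes no conflicting equations, and all its prices depend on one parameter. This removes the theorem on critical sets and the proofs that price increments are well defined and comparable.
- **The lower bound is static.** Lemma 2 compares an overdemanded tree with any envy-free vector, and assumes nothing about that vector inside the tree. One count replaces the induction along alternating paths in [1, Lemma 4.1].
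- **Market clearing is separated from the algorithm.** Lemma 1 replaces the second alternating-path argument [1, Lemma 4.3]. It also proves part 1 directly.

Several ingredients are borrowed. The symbol $a^+$ and the propagation of prices along indifferences come from [1]. The outline of the algorithm and the counting of budget events follow [5, 8]. Lemma 1 is the lattice argument of [3]. Lemma 2 is a form of the overdemand argument of [4], and related comparisons without budgets appear in [11, 12]. Everything is proved below, except the textbook algorithm for maximum-weight bipartite matching.

## 3. Marked prices

For every real $a$, introduce two *marked* numbers $a^-$ and $a^+$, ordered by
$$a^-<a<a^+<b^-\qquad\text{for all real }a<b .$$
Write $\bar s$ for the real number obtained by dropping the mark of $s$, if it has one. From now on a price has the form $a$ or $a^+$ with $a\ge0$, and a utility has the form $w$ or $w^-$.

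Let $c_{ij}\in[0,\infty]$ be the supremum of the real prices at which $u_{ij}\ge0$, and put $c_{ij}=-1$ if there are none. When $u_{ij}(0)\ge0$, this is the zero of $u_{ij}$ if there is one, and $b_{ij}$ otherwise. Define
$$u_{ij}(a^+)=u_{ij}(a)^-\quad\text{if }a<c_{ij},\qquad\qquad u_{ij}(s)=-1\quad\text{if }s>c_{ij}.$$
At real prices this changes only negative utilities, which affects neither demand nor consistency. On the whole ordered set of prices:

> $u_{ij}$ is nonnegative and strictly decreasing up to and including $c_{ij}$, and equals $-1$ above it.

Call the pair $ij$ *dead* at $p$ if $p_j>c_{ij}$.

The definitions of demand, envy-freeness and equilibrium use only comparisons, so they apply unchanged to marked prices. An equilibrium without marks is called *real*. The equilibria of Section 1 are the real ones.

## 4. Two counting lemmas

**Lemma 1.** *If $(x,p)$ is envy-free and $(y,q)$ is an equilibrium, then the coordinatewise minimum $p\wedge q$ is the price vector of an equilibrium.*

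*Proof.* Let $L=\{j:p_j<q_j\}$ and $B=\{i:U_i(p)>U_i(q)\}$. Each item of $L$ has $q_j>0$, so $y$ sells it. Its buyer would be strictly better off at $p$, so she lies in $B$. Conversely, $x$ gives each buyer of $B$ an item of $L$, since she is better off than at $q$. Hence $|B|=|L|$, and both $x$ and $y$ map $B$ onto $L$.

Use $x$ on $B$ and $y$ on the other buyers. This is an allocation, and at $p\wedge q$ it gives each buyer $i$ the utility $\max\{U_i(p),U_i(q)\}=U_i(p\wedge q)$. It sells the same items as $y$, so unsold items have price $0$. ∎

**Proof of part 1.** Fix an integer $k\ge1$. For each item $j$, choose a real equilibrium in which $j$ costs at most $\pi_j+1/k$, and exactly $\pi_j$ if possible. By Lemma 1, the minimum of these $m$ price vectors belongs to a real equilibrium. There are finitely many allocations, so one of them serves for infinitely many $k$. This is the definition of a minimum equilibrium. ∎

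The *demand graph* $G(p)$ joins each buyer to the options she demands. A *closed tree* at $p$ is a tree $T\subseteq G(p)$, with at least one edge, that avoids the null option and contains every option demanded by its buyers. We write $N$ for its set of items.

**Lemma 2.** *Let $T$ be a closed tree at $p$ in which every item has degree $2$. If $(y,q)$ is envy-free and $q_k\ge p_k$ for all $k\notin N$, then $q_j>p_j$ for all $j\in N$.*

*Proof.* Suppose that $A=\{j\in N:q_j\le p_j\}$ is nonempty, and let $B$ be its set of neighbours in $T$. The $2|A|$ edges of $T$ at $A$ form a forest on $|A|+|B|$ vertices, so $|B|>|A|$.

At prices $q$, a buyer $i\in B$ gets at least $U_i(p)$ from a neighbour in $A$. Every option outside $A$ gives her less than $U_i(p)$. Indeed, those in $N\setminus A$ have become strictly more expensive, and those outside $N$ were not demanded at $p$ and have become no cheaper. So $y$ gives every buyer of $B$ an item of $A$, which is impossible. ∎

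## 5. Sliding a closed tree

From now on the utilities are consistent. Fix a closed tree $T$ at $p$. We raise its prices while keeping each of its buyers indifferent among her neighbours in $T$.

**The motion.** Consider the following system, with a real unknown $a_j$ for each item and $w_i$ for each buyer of $T$:
$$w_i=u_{ij}(a_j),\qquad 0\le a_j\le c_{ij}\qquad\text{for every edge }ij\text{ of }T. \tag{1}$$
The current prices and utilities, with marks dropped, solve it. Since $T$ is a tree, prescribing any one unknown leaves at most one solution. We find it, or find that there is none, in $O(m)$ steps by applying the $u_{ij}$ and their inverses along the edges.

Choose an item $h\in N$ and call $t=a_h$ the *time*. Each unknown is obtained from $t$ by composing continuous, strictly monotone maps defined on intervals. So the times at which (1) is solvable form an interval $I$. On $I$, each $a_j(t)$ is continuous and strictly increasing, and each $w_i(t)$ is continuous and strictly decreasing.

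For $t\in I$ we also admit the time $t^+$, with
$$a_j(t^+)=a_j(t)^+,\qquad w_i(t^+)=w_i(t)^- .$$
The extended functions are still strictly monotone. By the intermediate value theorem they *skip no values*: $a_j$ takes every price between two of its values, and $w_i$ takes every utility between two of its values.

Let $p(t)$ be $p$ with $p_j$ replaced by $a_j(t)$ for $j\in N$. Two options demanded by the same buyer have equal utility, so their prices are both marked or both unmarked. As $T$ is connected, the prices in $N$ are all marked or all unmarked. Hence $p=p(t_0)$ and $U_i(p)=w_i(t_0)$, where $t_0=p_h$.

**The stopping time.** Let $o_i=\max_{k\notin N}u_{ik}(p_k)\ge0$ be buyer $i$'s best utility outside the tree. At time $t_0$ we have
$$w_i(t)>o_i\ \text{ for each buyer }i\text{ of }T,\qquad a_j(t)<c_{ij}^+\ \text{ for each edge }ij\text{ of }T\text{ with }c_{ij}<\infty. \tag{2}$$
Let $t^*>t_0$ be the first time at which one of these inequalities becomes an equality, and put $t^*=\infty$ if this never happens. Since no values are skipped, (2) holds at all times $t_0\le t<t^*$, and holds weakly at a finite $t^*$.

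Each of the $O(m)$ possible equalities prescribes one unknown of (1), and also whether $t$ is marked. Solving each and taking the earliest solution computes $t^*$ in $O(m^2)$ steps.

**Lemma 3.**

- (a) *$T$ is a closed tree at $p(t)$ for every time $t_0\le t<t^*$.*
- (b) *If $t^*<\infty$, then at $p(t^*)$ every edge of $T$ is demanded or dead. Moreover, some edge of $T$ is dead or some buyer of $T$ demands an option outside $N$.*
- (c) *If $t^*=\infty$, then some $a_j(t)$ is unbounded above.*

*Proof.* We claim that for every buyer $i$ of $T$, every option $k$ and every time $t_0\le t\le t^*$,
$$u_{ik}(p_k(t))\le w_i(t). \tag{3}$$
If $k\notin N$, or if $ik$ is dead at $p(t)$, this follows from $w_i(t)\ge o_i\ge0$.

Otherwise, at each of the times $t_0$ and $t$, the two sides of (3) are both marked or both unmarked, so we may drop the marks. Inequality (3) holds at $t_0$, hence at $\bar t_0$, and we need it at $\bar t$. Let $j$ be a neighbour of $i$ in $T$. By (1), at every real time the path in $T$ from $j$ to $k$ is transitive and $w_i=u_{ij}(a_j)\ge0$. If $\bar t>\bar t_0$, all prices on this path have strictly increased, and consistency carries (3) from $\bar t_0$ to $\bar t$. This proves the claim.

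An edge of $T$ that is not dead satisfies (3) with equality, so it is demanded. Before $t^*$, (2) says that no edge of $T$ is dead and that all options outside $N$ are strictly worse. This gives (a).

At $t^*$, an equality $a_j(t^*)=c_{ij}^+$ means that $ij$ is dead. An equality $w_i(t^*)=o_i$ means, by (3), that $i$ demands her best option outside $N$. This gives (b).

For (c), suppose that all the $a_j$ are bounded. Passing to the limit in (1) shows that $I$ contains its right endpoint $\tau$. Some edge has $a_j(\tau)=c_{ij}$, since otherwise (1) could be solved a little beyond $\tau$. Then $a_j(\tau^+)=c_{ij}^+$, so $t^*<\infty$. ∎

## 6. The algorithm and the proof of part 2

Start with $p=0$ and all buyers unassigned, waiting in a queue. While the queue is nonempty, grow a search tree $T$ in $G(p)$ from its first buyer $r$. The search goes from a buyer to all the options she demands, and from an assigned item to its owner. Then do one of the following.

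- **Augment.** If the search reaches the null option or an unassigned item, take the path from $r$ to it. Give each buyer on the path the option that follows her, and remove $r$ from the queue.
- **Slide.** Otherwise $T$ is a closed tree, and each item has two neighbours in it: its parent and its owner. If $t^*=\infty$, report "no equilibrium" and stop. If not, replace $p$ by $p(t^*)$. Each buyer whose assigned pair is now dead gives up her item and joins the end of the queue.

When the queue is empty, look for an allocation $x$ such that $(x,p)$ is an equilibrium. Output $(x,p)$ if there is one, and report "no equilibrium" otherwise.

This final test asks for a matching of buyers to items in $G(p)$ that covers all items of nonzero price and all buyers who do not demand the null option. To decide it, weight each edge by the number of its ends that must be covered, and take a maximum-weight matching. This takes $O(nm^3)$ steps.

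### Two invariants

**(I)** *Every assigned buyer demands her option.*

Augmenting preserves this. In a slide, an assigned buyer of $T$ holds her item through an edge of $T$, so Lemma 3(b) applies. Every other assigned buyer holds an option outside $N$, whose price stays fixed while other prices rise.

**(II)** *If $(y,q)$ is a real equilibrium, then $p\le q$ throughout, and no slide has $t^*=\infty$.*

Initially $p=0\le q$. Suppose that $p\le q$ before a slide, but $t^*=\infty$ or $p(t^*)\not\le q$. In either case some $a_j$ rises past $q_j$; in the first case this is Lemma 3(c). No values are skipped, so $a_j(t)=q_j$ at some time $t_0\le t<t^*$. By Lemma 3(a), Lemma 2 applies at $p(t)$. It gives $q_j>a_j(t)$, a contradiction.

### Running time

Prices never fall, so each pair dies at most once. Hence at most $nm$ slides kill an edge of their tree. A buyer rejoins the queue only when her assigned pair dies, so there are at most $n+nm$ augmentations.

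Any other slide preserves the queue, the assignment and all edges of $T$. By Lemma 3(b), the next search then reaches strictly more options. So at most $m$ such slides occur in a row, and there are $O(nm^2)$ rounds in all.

A search visits at most $m+1$ buyers, so each round takes $O(m^2)$ steps. The total is $O(nm^4)$.

### If a real equilibrium exists, the algorithm outputs a pair

Let $(y,q)$ be a real equilibrium. By (II), the algorithm reaches the final test, with $p\le q$. By (I), its assignment is then envy-free at $p$. By Lemma 1, $p=p\wedge q$ is the price vector of an equilibrium. So the test succeeds.

### Any output is a minimum equilibrium

Let $(x,p)$ be the output. We first replace its marks by small real increments.

Consider a component of $G(p)$ that contains an item with a marked price. That item is sold, so the component has an edge. As observed in Section 5, all options in the component have marked prices, so it avoids the null option. Extend the edges of $x$ in the component to a spanning tree of the component. This is a closed tree whose initial time $t_0$ is marked.

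There is a time later than $t_0$: take $t^*$ if it is finite, and use Lemma 3(c) otherwise. Any time $t$ later than the marked time $t_0$ has $\bar t>\bar t_0$. Hence there are real times strictly between $t_0$ and $t^*$ that are arbitrarily close to $\bar t_0$.

Slide each of these disjoint trees to such a time, and call the resulting real price vector $q$. By Lemma 3(a), a buyer in one of the trees still demands her item after her own tree slides. The other slides raise only the prices of options she does not hold. For a buyer in none of the trees, this is true of every slide. Unsold items still have price $0$.

Thus $(x,q)$ is a real equilibrium. The vector $q$ can be made arbitrarily close to $\bar p$, and it equals $p$ on the unmarked coordinates.

On the other hand, by (II), every real equilibrium prices item $j$ at least at $\bar p_j$, and strictly higher if $p_j$ is marked. Therefore $\pi_j=\bar p_j$, and this infimum is attained exactly when $p_j$ is unmarked. So $(x,p)$ is a minimum equilibrium. This completes the proof of the theorem. ∎

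## 7. Remarks

1. **Explicit real prices.** Given $\varepsilon>0$, the vector $q$ above can be computed within the same time bound. For each tree, solve the equations $a_j(t)=\bar p_j+\varepsilon$, and let $t_1$ be the earliest among their solutions and $t^*$. Slide to the midpoint of $\bar t_0$ and $\bar t_1$.

2. **Conventions in [1].** Dummy buyers are ordinary buyers with $c_{ij}=0$. Reserve prices are handled by shifting each item's price scale. An infinite utility at price $0$ is removed by applying $w\mapsto w/(1+w)$ to nonnegative utilities, with $\infty\mapsto1$.

3. **Size of numbers.** For $u_{ij}(a)=v_{ij}-a$ with integer values and budgets, all prices and utilities in the algorithm are possibly marked integers no larger than the input numbers. The algorithm is then strongly polynomial in the bit model as well.
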